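\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{On $K_{3,t}$ minors of $(t+3)$-chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodall and Seymour conjectured that every graph with no $K_{s,t}$ minor is $(s+t-1)$-colorable. For $s=3$, this was known when $t\le4$ and, by a theorem of Kostochka and Prince, when $t\ge6300$. We prove the conjecture for $s=3$ and every $t$.

Along the way, we show that every graph of minimum degree $\delta$ has a connected set of vertices whose neighborhood induces a subgraph of average degree at least $\delta-\ln\delta-O(1)$, with a small explicit constant. The same method proves the conjecture for $s=4$ and $t\ge6300$.
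\end{abstract}

\section{Introduction}

In 1943, Hadwiger~\cite{Hadwiger} conjectured that every graph with no $K_k$ minor is $(k-1)$-colorable. The case $k=5$ already contains the four color theorem, and Robertson, Seymour, and Thomas~\cite{RST} proved the case $k=6$. The difficulty of the problem suggests replacing $K_k$ with a sparser graph on $k$ vertices while keeping the number of colors. For complete bipartite graphs, this was proposed by Woodall~\cite{Woodall} and independently by Seymour (see~\cite{KP}).

\begin{conjecture}[Woodall and Seymour]\label{con:WS}
For all positive integers $s$ and $t$, every graph with no $K_{s,t}$ minor is $(s+t-1)$-colorable.
\end{conjecture}

The complete graph $K_{s+t-1}$ shows that fewer colors do not suffice. Woodall proved Conjecture~\ref{con:WS} for $s\le2$ and for $s=t=3$, and the case $(s,t)=(3,4)$ follows from a theorem of J{\o}rgensen~\cite{Jorgensen}; see~\cite{Steiner} for an account of these results. Kostochka~\cite{Kostochka1,Kostochka2} proved the conjecture when $t$ is large in terms of $s$, namely for $t>C(s\log s)^3$ with an absolute constant $C$. For $s=3$, Kostochka and Prince~\cite{KP} found the extremal function for $K_{3,t}$ minors when $t\ge6300$ and deduced the conjecture in that range. This left the values $5\le t<6300$ open. We settle the case $s=3$ completely.

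\begin{theorem}\label{thm:main}
For every positive integer $t$, every graph with no $K_{3,t}$ minor is $(t+2)$-colorable.
\end{theorem}

The proof uses no computer assistance and does not depend on~\cite{KP}. When our method is combined with the extremal theorem of~\cite{KP}, it also applies to the next value of $s$.

\begin{theorem}\label{thm:four}
For every integer $t\ge6300$, every graph with no $K_{4,t}$ minor is $(t+3)$-colorable.
\end{theorem}

We prove Theorem~\ref{thm:main} by bounding the minimum degree of a minor-minimal counterexample from both sides. For the lower bound, we color all vertices but one and study the Kempe chains between the neighbors of the uncolored vertex. Kempe chains have been used to build minors around a vertex of small degree by Rolek and Song~\cite{RS}, among others. Here we allow several colors to be repeated among the neighbors, and a pigeonhole argument shows that the degree is at least $t+\log_2t+O(1)$.

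For the upper bound, we show that minimum degree $t+\ln t+O(1)$ forces a $K_{3,t}$ minor. We find a connected set whose neighborhood is dense enough to contain a $K_{2,t}$ minor, by a theorem of Chudnovsky, Reed, and Seymour~\cite{CRS}. Since $\ln t$ grows more slowly than $\log_2t$, the two bounds are incompatible for large $t$. The constants are small enough that two short refinements of the lower bound cover all $t\ge6$, and classical extremal results cover $t\le5$.

The idea of growing a connected set with a dense neighborhood goes back to Mader~\cite{Mader}, and Gir\~ao, Norin, Tamitegama, and Tan~\cite{GNTT} recently constructed such sets by random sampling. We need a bound that is effective already for minimum degree $12$. We obtain it from a potential function that weights the neighbors of the growing set, in the spirit of the work of Kleitman and West~\cite{KW} on spanning trees with many leaves.

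Woodall also conjectured the list coloring analog of Conjecture~\ref{con:WS}, which Steiner~\cite{Steiner} disproved for large $s$ and $t$ of comparable size. As our argument relies on Kempe chains, it does not decide the list version for $s=3$.

Section~\ref{sec:pre} collects notation and tools. The upper and lower bounds on the minimum degree are developed in Sections~\ref{sec:dense} and~\ref{sec:kempe}. We combine them to prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:four} in Section~\ref{sec:four}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, simple, and non-empty, and colorings are proper. Let $G$ be a graph and let $Z\subseteq V(G)$. We write $e(Z)$ for the number of edges of $G[Z]$, and $N(Z)$ for the set of vertices outside $Z$ with a neighbor in $Z$. We put $N[Z]:=Z\cup N(Z)$. The set $Z$ is \emph{connected} if it is non-empty and $G[Z]$ is connected.

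An $H$ \emph{minor} in $G$ is given by pairwise disjoint connected sets, called \emph{branch sets}, one for each vertex of $H$, such that the branch sets of adjacent vertices are joined by an edge. If $V(H)\subseteq V(G)$ and every vertex of $H$ lies in its own branch set, then the minor is \emph{rooted}. If $Z$ is connected and $G[N(Z)]$ has a $K_{s-1,t}$ minor, then $G$ has a $K_{s,t}$ minor, with $Z$ as the additional branch set.

In a colored graph, two vertices of distinct colors $i$ and $j$ are \emph{chained} if they lie in the same component of the subgraph induced by the vertices of colors $i$ and $j$. Such a component is a \emph{Kempe chain}. Interchanging the two colors on it gives another coloring.

For a real number $x$, let $x^+:=\max\{x,0\}$. For an integer $i\ge0$, let $H_i:=\sum_{\ell=1}^{i}1/\ell$, so that $H_0=0$.

\subsection{Extremal functions}

We use three theorems on the number of edges that forces a minor. The first is due to Chudnovsky, Reed, and Seymour.

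\begin{theorem}[\cite{CRS}]\label{thm:CRS}
Let $t\ge2$. Every graph on $n$ vertices with no $K_{2,t}$ minor has at most $(t+1)(n-1)/2$ edges.
\end{theorem}

The second is a weak form of results of Dirac and Jakobsen; see also~\cite[Theorem~1.1]{Rolek}.

\begin{theorem}[\cite{Dirac64,Jakobsen71,Jakobsen72}]\label{thm:DJ}
Let $5\le p\le8$. Every graph with $n$ vertices and at least $(p-3)n$ edges has as a minor some graph obtained from $K_p$ by deleting two edges.
\end{theorem}

The third, due to Kostochka and Prince, is needed only for Theorem~\ref{thm:four}.

\begin{theorem}[\cite{KP}]\label{thm:KP}
Let $t\ge6300$. Every graph with $n\ge t+3$ vertices and more than $(t+3)(n-2)/2+1$ edges has a $K_{3,t}$ minor.
\end{theorem}

\subsection{Rooted minors from Kempe chains}

K\"undgen, Pelsmajer, and Ramamurthi~\cite{KPR}, and later Kriesell and Mohr~\cite{KM}, studied when a system of Kempe chains can be turned into a rooted minor. The case $K_{2,3}$ of the next lemma is proved in~\cite{KPR}, where larger complete bipartite graphs are left open. We do not claim the lemma as new: we recall that a proof by matroid union has circulated informally. Having no source to cite, we give a full proof.

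We use the matroid partition theorem~\cite{EF}. It states that if matroids on a common finite set $X$ have rank functions $\rho_1,\dots,\rho_k$, and $\sum_i\rho_i(Y)\ge|Y|$ for all $Y\subseteq X$, then $X$ can be partitioned into possibly empty sets $X_1,\dots,X_k$ with $X_i$ independent in the $i$th matroid.

\begin{lemma}\label{lem:rooted}
Let $A$ and $B$ be disjoint non-empty sets of vertices in a colored graph $G$. Suppose that the vertices of $A\cup B$ have pairwise distinct colors and that every vertex of $A$ is chained to every vertex of $B$. Then $G$ contains the complete bipartite graph with parts $A$ and $B$ as a rooted minor.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. For $a\in A$ and $b\in B$, choose a path $P_{ab}$ from $a$ to $b$ using only the colors of $a$ and $b$. We may assume that $G$ is the union of these paths. For $x\in A\cup B$, let $V_x$ be the color class of $x$. Put
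\[
U_A:=\bigcup_{a\in A}(V_a\setminus\{a\})\qquad\text{and}\qquad U_B:=\bigcup_{b\in B}(V_b\setminus\{b\}).
\]
By symmetry, assume $|U_A|\le|U_B|$. If $U_B=\emptyset$, then every $P_{ab}$ is an edge and we are done. So assume $U_B\neq\emptyset$.

For $a\in A$, define a multigraph $M_a$ with vertex set $V_a$ and edge set $U_B$ as follows. Let $y\in V_b\setminus\{b\}$ with $b\in B$. If $y$ lies on $P_{ab}$, then the edge $y$ joins the two neighbors of $y$ on $P_{ab}$. Otherwise, $y$ is a loop at $a$. Let $\rho_a$ be the rank function of the cycle matroid of $M_a$, and let $\rho:=\sum_{a\in A}\rho_a$. Then $\rho(\{y\})\ge1$ for every $y\in U_B$, and
\[
\rho(U_B)\le\sum_{a\in A}(|V_a|-1)=|U_A|\le|U_B|.
\]

Choose a minimal non-empty set $X\subseteq U_B$ with $\rho(X)\le|X|$. Every non-empty proper subset $Y$ of $X$ satisfies $\rho(Y)\ge|Y|+1$. It follows that $\rho(X)=|X|$, by monotonicity if $|X|\ge2$ and directly if $|X|=1$. By the matroid partition theorem, $X$ has a partition into sets $X_a$, $a\in A$, such that $(V_a,X_a)$ is a forest in $M_a$. Since $\sum_a|X_a|=\sum_a\rho_a(X)$, we have $|X_a|=\rho_a(X)$ for each $a$. Thus, in $M_a$, both ends of every edge in $X$ lie in the same component of $(V_a,X_a)$.

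The vertices and edges of a component of $(V_a,X_a)$ together form a connected set of vertices of $G$. Over all $a$ and all components, these sets are pairwise disjoint, and each contains at most one vertex of $A\cup B$. Contract each of them to a vertex, which receives the color of the corresponding $a$. The resulting graph $G'$ has fewer vertices than $G$. It is properly colored, because $U_B$ is independent and the only neighbors in $V_a$ of a vertex $y\in X_a$ are its ends in $M_a$.

If a vertex of $P_{ab}$ belongs to $X$, then its two neighbors on $P_{ab}$ are identified in $G'$. Omitting these vertices turns $P_{ab}$ into a walk of $G'$ from $a$ to $b$ in the same two colors. Hence the induction hypothesis applies to $G'$, and the rooted minor it provides lifts to $G$.
\end{proof}

\subsection{Colorings of minor-minimal counterexamples}

Fix $s$ and $t$, and put $q:=s+t-1$. If Conjecture~\ref{con:WS} fails for $(s,t)$, then there is a graph with no $K_{s,t}$ minor that is not $q$-colorable, but all of whose proper minors are. We call it a \emph{minor-minimal counterexample} for $(s,t)$. The following observation is essentially due to Dirac~\cite{Dirac60}.

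\begin{lemma}\label{lem:Dirac}
Let $v$ be a vertex of a minor-minimal counterexample $G$. Every $q$-coloring of $G-v$ uses all $q$ colors on $N(v)$. Moreover, for every independent set $I\subseteq N(v)$, some $q$-coloring of $G-v$ is constant on $I$.
\end{lemma}

\begin{proof}
A color missing from $N(v)$ could be given to $v$. For the second statement, we may assume $I\ne\emptyset$. Contract $I\cup\{v\}$ to one vertex, color the resulting proper minor, and give the color of the new vertex to all of $I$.
\end{proof}

\section{Dense neighborhoods of connected sets}\label{sec:dense}

This section makes no use of colorings. Its aim is the following proposition.

\begin{proposition}\label{pro:dense}
Let $\delta\ge2$ be an integer, and let $G$ be a graph of minimum degree at least $\delta$. Then $G$ has a connected set $Z$ such that $N(Z)$ is non-empty and $G[N(Z)]$ has average degree greater than $\delta-2-H_{\lceil\delta/2\rceil}$.
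\end{proposition}

Fix $\delta$ and $G$, and put $m:=\lceil\delta/2\rceil$ and $\gamma:=\delta-2-H_m$. Comparing each term of $H_m-H_k$ with $1/m$ gives
\begin{equation}\label{eq:harmonic}
H_m-H_k\ge\frac{m-k}{m}>-1\qquad\text{for }0\le k\le\delta-1.
\end{equation}
We begin with an elementary inequality.

\begin{claim}\label{cla:arith}
If $j,k,n$ are integers with $1\le j\le\delta-1$, $0\le k\le\delta-1$, and $n\ge j$, then
\[
(n-1)(H_m-H_k)+(n+k-\delta)^++(k-m)^+\ge(j-m)^+.
\]
\end{claim}

\begin{proof}
By~\eqref{eq:harmonic} and $\delta\le2m$, the left-hand side is at least
\[
L:=\frac{(n-1)(m-k)}{m}+(n+k-2m)^++(k-m)^+.
\]
Suppose $k\le m$. Then $L\ge0$, so we may assume $j>m$. In that case $n-1\ge m$, and $L\ge(m-k)+(n+k-2m)=n-m\ge j-m$.

Now suppose $k=m+x$ with $0<x<m$. If $n\le m$, then $L\ge-x+x=0=(j-m)^+$. If $n>m$, then
\[
L=n-m+2x-\frac{(n-1)x}{m}.
\]
For $m<n\le2m$, this is at least $n-m\ge(j-m)^+$. The expression increases with $n$, so for $n>2m$ it is at least $m\ge(j-m)^+$.
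\end{proof}

Let $Z$ be a connected set with $N(Z)\ne\emptyset$. The \emph{deficit} of a vertex $u\in N(Z)$ is
\[
r_Z(u):=\bigl(\delta-|N(u)\cap N[Z]|\bigr)^+.
\]
Note that $r_Z(u)\le\delta-1$, and that $u$ has at least $r_Z(u)$ neighbors outside $N[Z]$. Let $R(Z)$ be the largest deficit of a vertex in $N(Z)$. For integers $i\ge0$, put
\[
g(i):=i-H_i\qquad\text{and}\qquad b(i):=i+H_i+(i-m)^+.
\]
Both functions are non-decreasing and vanish at $0$. The \emph{potential} of $Z$ is
\[
\Phi(Z):=2e(N(Z))-\gamma|N(Z)|+\sum_{u\in N(Z)}g(r_Z(u))+b(R(Z)).
\]

\begin{claim}\label{cla:start}
If $Z$ consists of one vertex, then $\Phi(Z)>0$.
\end{claim}

\begin{proof}
Every $u\in N(Z)$ has at least $\delta-1-r_Z(u)$ neighbors in $N(Z)$. Hence, by~\eqref{eq:harmonic},
\[
\Phi(Z)\ge\sum_{u\in N(Z)}\bigl(\delta-1-\gamma-H_{r_Z(u)}\bigr)=\sum_{u\in N(Z)}\bigl(1+H_m-H_{r_Z(u)}\bigr)>0.\qedhere
\]
\end{proof}

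\begin{claim}\label{cla:step}
Let $u\in N(Z)$ satisfy $r_Z(u)=R(Z)\ge1$, and let $Z':=Z\cup\{u\}$. Then $N(Z')\ne\emptyset$ and $\Phi(Z')\ge\Phi(Z)$.
\end{claim}

\begin{proof}
Put $j:=R(Z)$, $S:=N(Z)\setminus\{u\}$, $W:=N(u)\setminus N[Z]$, and $n:=|W|$. Then $n\ge j\ge1$, and $N(Z')$ is the disjoint union of $S$ and $W$. For $w\in W$, let $p_w$ and $q_w$ be the numbers of neighbors of $w$ in $S$ and in $W$, respectively, and let $r_w:=r_{Z'}(w)$. Put $k:=\max_{w\in W}r_w$. The only neighbor of $w$ in $Z'$ is $u$, and $q_w\le n-1$. Therefore
\begin{equation}\label{eq:w}
p_w+q_w+r_w\ge\delta-1\qquad\text{and}\qquad p_w\ge(\delta-n-k)^+.
\end{equation}

We first estimate the change in the first three terms of the potential. The vertex $u$ has exactly $\delta-j$ neighbors in $N[Z]$, and so at most $\delta-j-1$ in $S$. Its removal from the neighborhood thus contributes at least
\begin{equation}\label{eq:loss}
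-2(\delta-j-1)+\gamma-g(j)=-\delta-H_m+j+H_j.
\end{equation}

Since $N[Z']=N[Z]\cup W$, the deficit of a vertex of $S$ drops by at most its number of neighbors in $W$. That deficit was at most $j$, and $g(i)-g(i-1)=1-1/i\le1-1/j$ for $1\le i\le j$. So the sum of the $g$-terms over $S$ drops by at most $(1-1/j)\sum_{w\in W}p_w$. Including this drop, the addition of $W$ contributes at least
\begin{align}
\sum_{w\in W}\Bigl(2p_w+q_w-\gamma+g(r_w)-\Bigl(1-\frac1j\Bigr)p_w\Bigr)
&\ge\sum_{w\in W}\Bigl(1+H_m-H_k+\frac{p_w}{j}\Bigr)\notag\\
&\ge n(1+H_m-H_k)+(\delta-n-k)^+,\label{eq:gain}
\end{align}
where we used~\eqref{eq:w} and $n\ge j$.

Finally, $R(Z')\ge k$, so the last term of the potential changes by at least $b(k)-b(j)$. Adding this to~\eqref{eq:loss} and~\eqref{eq:gain}, and using $x+(-x)^+=x^+$ with $x=n+k-\delta$, we obtain
\[
\Phi(Z')-\Phi(Z)\ge(n-1)(H_m-H_k)+(n+k-\delta)^++(k-m)^+-(j-m)^+.
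\]
This is non-negative by Claim~\ref{cla:arith}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:dense}]
Choose a largest connected set $Z$ with $N(Z)\ne\emptyset$ and $\Phi(Z)>0$. One exists by Claim~\ref{cla:start}. By Claim~\ref{cla:step}, we have $R(Z)=0$. Hence $2e(N(Z))-\gamma|N(Z)|=\Phi(Z)>0$.
\end{proof}

\section{Kempe chains at vertices of small degree}\label{sec:kempe}

In this section, $s\ge3$, $q:=s+t-1$, and $G$ is a minor-minimal counterexample for $(s,t)$. We fix a vertex $v$ and put $F:=G[N(v)]$. The \emph{excess} of $v$ is $\varepsilon:=|N(v)|-q$. By a \emph{coloring} we now mean a $q$-coloring of $G-v$.

By Lemma~\ref{lem:Dirac}, a coloring partitions $N(v)$ into exactly $q$ non-empty sets according to color. We call these sets \emph{classes}. A vertex is \emph{single} if it forms a class by itself, and a class is \emph{large} if it has at least two vertices. If $C_1,\dots,C_p$ are the large classes, then there are $q-p$ single vertices, and
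\begin{equation}\label{eq:excess}
\sum_{i=1}^{p}(|C_i|-1)=\varepsilon.
\end{equation}

For a single vertex $x$ and a class $C\ne\{x\}$, let $C(x)$ be the set of vertices of $C$ that are chained to $x$ in $G-v$. It contains every neighbor of $x$ in $C$. To \emph{switch} $x$ into $C$ is to interchange the colors of $x$ and $C$ on the Kempe chain in these colors that contains $x$. This replaces the classes $\{x\}$ and $C$ with $C(x)$ and $(C\setminus C(x))\cup\{x\}$, and leaves the other classes unchanged. In particular, $C(x)\ne\emptyset$ by Lemma~\ref{lem:Dirac}. We define
\[
T(x):=C_1(x)\times\dots\times C_p(x),
\]
which is a non-empty subset of $C_1\times\dots\times C_p$. (When $p=0$, both products consist of the empty tuple.)

\begin{claim}\label{cla:types}
In any coloring, each tuple belongs to $T(x)$ for at most $s-2$ single vertices $x$. Consequently,
\[
q-p\le(s-2)\prod_{i=1}^{p}|C_i|\qquad\text{and}\qquad q\le(s-2)2^{\varepsilon}+\varepsilon.
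\]
\end{claim}

\begin{proof}
Suppose that $A$ is a set of $s-1$ single vertices and that $(c_1,\dots,c_p)\in T(x)$ for all $x\in A$. Let $B$ consist of $c_1,\dots,c_p$ and the single vertices outside $A$. Then $|B|=q-(s-1)=t$, the vertices of $A\cup B$ have distinct colors, and every vertex of $A$ is chained to every vertex of $B$. By Lemma~\ref{lem:rooted}, $G-v$ has a $K_{s-1,t}$ minor in which every branch set meets $N(v)$. Adding $\{v\}$ gives a $K_{s,t}$ minor, a contradiction.

The first inequality follows because each $T(x)$ is non-empty. For the second, note that~\eqref{eq:excess} gives $p\le\varepsilon$ and $\prod_i|C_i|\le\prod_i2^{|C_i|-1}=2^\varepsilon$.
\end{proof}

For the remainder of the section, let $s=3$. Then $q=t+2$, the graph $F$ has no $K_{2,t}$ minor, and in every coloring the sets $T(x)$ are pairwise disjoint. We strengthen Claim~\ref{cla:types} for two values of the excess.

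\begin{claim}\label{cla:clique}
$F$ has no clique on $\varepsilon+2$ vertices.
\end{claim}

\begin{proof}
Suppose $K$ is such a clique. Choose a coloring in which as many vertices of $K$ as possible lie in large classes. Each class contains at most one vertex of $K$, and there are at most $\varepsilon$ large classes. So $K$ contains two single vertices $x$ and $x'$.

Let $C$ be a large class. If $C$ contains a vertex of $K$, then this vertex lies in $C(x)\cap C(x')$. If $C\cap K=\emptyset$, then $C(x)=C$, since otherwise switching $x$ into $C$ would place one more vertex of $K$ in a large class. Likewise, $C(x')=C$. Thus $T(x)\cap T(x')\ne\emptyset$, contrary to Claim~\ref{cla:types}.
\end{proof}

\begin{claim}\label{cla:three}
If $t\ge6$, then $\varepsilon\ne3$.
\end{claim}

\begin{proof}
Suppose $\varepsilon=3$, so that $F$ has $t+5$ vertices. Let $\alpha$ be the independence number of $F$.

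Suppose $\alpha\ge4$. By Lemma~\ref{lem:Dirac} and~\eqref{eq:excess}, some coloring has exactly one large class, of size $4$. Claim~\ref{cla:types} gives $t+1\le4$, a contradiction.

Suppose $\alpha=3$, and let $I$ be an independent set of size $3$ in $F$. Consider any coloring that is constant on $I$. Its large classes are $I$ and a class $P$ of size $2$, and it has $t\ge6$ single vertices. As $|I\times P|=6$, we have $t=6$, and the sets $T(x)$ are precisely the one-element subsets of $I\times P$. Every vertex of $F-I$ has a neighbor in $I$, since $\alpha=3$. Therefore, in every coloring that is constant on $I$,
\begin{itemize}
\item[($*$)] each single vertex has exactly one neighbor in $I$, and each vertex of $I$ is adjacent to exactly two single vertices.
\end{itemize}

Fix such a coloring, which exists by Lemma~\ref{lem:Dirac}. Let $a\in I$, and let $x$ and $x'$ be the single neighbors of $a$. Write $P=\{y,y'\}$ with $P(x)=\{y\}$, and switch $x$ into $P$. The large classes are now $I$ and $\{x,y'\}$, and $y$ has replaced $x$ as a single vertex. By ($*$) for the new coloring, $a$ is the unique neighbor of $y$ in $I$. Hence $x,x',y$ are pairwise adjacent, as two non-adjacent ones would form an independent set of size $4$ with $I\setminus\{a\}$. So $(a,x)\in T(x')\cap T(y)$ in the new coloring, a contradiction.

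It remains to treat $\alpha\le2$. For $z\in V(F)$, let $Q_z$ be the set of vertices of $F-z$ that are not adjacent to $z$. Each $Q_z$ is a clique, so $|Q_z|\le4$ by Claim~\ref{cla:clique}. By Theorem~\ref{thm:CRS},
\[
\sum_{z\in V(F)}|Q_z|\ge(t+5)(t+4)-(t+1)(t+4)=4(t+5)-4.
\]
Thus $|Q_z|=4$ for all but at most four vertices $z$.

If $|Q_z|=4$, then $z$ has exactly $t$ neighbors in $F$. One of them, say $w$, has no neighbor in $Q_z$; otherwise, $\{z\}$, $Q_z$, and these $t$ vertices would be the branch sets of a $K_{2,t}$ minor in $F$. Since $|Q_w|\le4$, we have $Q_w=Q_z$. We call $w$ a \emph{twin} of $z$.

Fix $z$ with $|Q_z|=4$ and a twin $w$ of $z$. Let $D$ be the set of neighbors of $z$ in $F-w$. Then $|D|=t-1\ge5$, and each vertex of $D$ is adjacent to both $z$ and $w$. The graph $F[D]$ has no triangle, by Claim~\ref{cla:clique}, and it has no independent set of size $3$. Hence it is a cycle of length $5$.

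Some $z'\in D$ satisfies $|Q_{z'}|=4$ and so has a twin $w'$. Since $z\notin Q_{z'}=Q_{w'}$, we have $w'\in D\cup\{z,w\}$. Moreover, $Q_{w'}\cap D=Q_{z'}\cap D$. This is impossible, because $z$ and $w$ are adjacent to all of $D$, and distinct vertices of a cycle of length $5$ have distinct pairs of non-neighbors on it.
\end{proof}

\begin{claim}\label{cla:four}
If $t\ge15$, then $\varepsilon\ne4$.
\end{claim}

\begin{proof}
Suppose $\varepsilon=4$. Then $F$ has $t+6\ge21=\binom72$ vertices and, by Claim~\ref{cla:clique}, no clique of size $6$. By the Erd\H{o}s--Szekeres bound on Ramsey numbers~\cite{ES}, $F$ has an independent set of size $3$. Lemma~\ref{lem:Dirac} gives a coloring with a class of size $c\ge3$. By~\eqref{eq:excess}, we have $c\le5$, there are at most three large classes, and the product of their sizes is at most $c\,2^{5-c}\le12$. Claim~\ref{cla:types} now gives $t-1\le12$, a contradiction.
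\end{proof}

\section{Every $(t+3)$-chromatic graph contains a $K_{3,t}$ minor}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Suppose that $G$ is a minor-minimal counterexample for $(3,t)$. A vertex of excess $\varepsilon$ has degree $t+2+\varepsilon$, and Claim~\ref{cla:types} gives
\begin{equation}\label{eq:log}
2^\varepsilon+\varepsilon\ge t+2.
\end{equation}

\begin{claim}\label{cla:small}
We have $t\ge6$.
\end{claim}

\begin{proof}
Since $G$ has minimum degree at least $3$, it contains $K_{3,1}$, and so $t\ge2$. Suppose $2\le t\le5$. By~\eqref{eq:log}, every vertex has excess at least $2$, and at least $3$ if $t=5$. Thus $G$ has minimum degree at least $2t$. By Theorem~\ref{thm:DJ} with $p=t+3$, it has a minor obtained from $K_{t+3}$ by deleting two edges.

This minor contains $K_{3,t}$. Indeed, if the deleted edges share an end, take their three ends as one part. Otherwise, take the ends of one deleted edge together with a vertex incident with neither. This is a contradiction.
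\end{proof}

Put $h:=3$ if $6\le t\le14$, and $h:=4$ if $15\le t\le18$. If $t\ge19$, let $h$ be the largest integer with $2^h+h\le t+1$; then $h\ge4$. By~\eqref{eq:log} and Claims~\ref{cla:three} and~\ref{cla:four}, every vertex has excess greater than $h$. Hence $G$ has minimum degree at least
\[
\delta:=t+3+h.
\]

\begin{claim}\label{cla:numbers}
We have $H_{\lceil\delta/2\rceil}<h$.
\end{claim}

\begin{proof}
If $t\le14$, then $\delta\le20$, and $H_{10}=7381/2520<3=h$.

If $t\ge15$, then $h\ge4$ and $t\le2^{h+1}+h-1$, by the choice of $h$. Therefore
\[
\lceil\delta/2\rceil\le2^h+h+1\le21\cdot2^{h-4}.
\]
For every $i\ge1$, we have $H_{2i}\le H_{2i+1}\le H_i+1$. It follows that $H_{21}\le H_{10}+1<4$, and then that $H_{\lceil\delta/2\rceil}\le H_{21}+h-4<h$.
\end{proof}

By Proposition~\ref{pro:dense} and Claim~\ref{cla:numbers}, there is a connected set $Z$ such that $G[N(Z)]$ has average degree greater than $\delta-2-h=t+1$. By Theorem~\ref{thm:CRS}, $G[N(Z)]$ has a $K_{2,t}$ minor. Together with $Z$, it gives a $K_{3,t}$ minor in $G$. This contradiction proves Theorem~\ref{thm:main}.

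\section{$K_{4,t}$ minors in $(t+4)$-chromatic graphs}\label{sec:four}

It remains to prove Theorem~\ref{thm:four}. Let $t\ge6300$, and suppose that $G$ is a minor-minimal counterexample for $(4,t)$.

Let $h$ be the largest integer with $2^{h+1}+h\le t+2$. Then $h\ge11$ and $t\le2^{h+2}+h-2$. By Claim~\ref{cla:types}, the excess $\varepsilon$ of every vertex satisfies $2^{\varepsilon+1}+\varepsilon\ge t+3$, and so $\varepsilon>h$. Thus $G$ has minimum degree at least $\delta:=t+4+h$. We have $\lceil\delta/2\rceil\le2^{h+1}+h+1\le3\cdot2^h$. Since $h\ge11$, this gives
\[
H_{\lceil\delta/2\rceil}\le1+\ln3+h\ln2<2.1+0.7h\le h-1.
\]

By Proposition~\ref{pro:dense}, there is a connected set $Z$ such that $G[N(Z)]$ has average degree greater than $\delta-2-(h-1)=t+3$. In particular, $|N(Z)|\ge t+3$, and Theorem~\ref{thm:KP} yields a $K_{3,t}$ minor in $G[N(Z)]$. Together with $Z$, it gives a $K_{4,t}$ minor in $G$, a contradiction. This proves Theorem~\ref{thm:four}.

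\begin{thebibliography}{99}

\bibitem{CRS}
M.~Chudnovsky, B.~Reed, and P.~Seymour.
\newblock The edge-density for $K_{2,t}$ minors.
\newblock {\em J. Combin. Theory Ser. B}, 101:18--46, 2011.

\bibitem{Dirac60}
G.~A. Dirac.
\newblock Trennende Knotenpunktmengen und Reduzibilit\"at abstrakter Graphen mit Anwendung auf das Vierfarbenproblem.
\newblock {\em J. Reine Angew. Math.}, 204:116--131, 1960.

\bibitem{Dirac64}
G.~A. Dirac.
\newblock Homomorphism theorems for graphs.
\newblock {\em Math. Ann.}, 153:69--80, 1964.

\bibitem{EF}
J.~Edmonds and D.~R. Fulkerson.
\newblock Transversals and matroid partition.
\newblock {\em J. Res. Nat. Bur. Standards Sect. B}, 69B:147--153, 1965.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compositio Math.}, 2:463--470, 1935.

\bibitem{GNTT}
A.~Gir\~ao, S.~Norin, Y.~Tamitegama, and J.~Tan.
\newblock Two relaxations of the dominating Hadwiger's conjecture.
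\newblock arXiv:2608.12126, 2026.

\bibitem{Hadwiger}
H.~Hadwiger.
\newblock \"Uber eine Klassifikation der Streckenkomplexe.
\newblock {\em Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{Jakobsen71}
I.~T. Jakobsen.
\newblock A homomorphism theorem with an application to the conjecture of Hadwiger.
\newblock {\em Studia Sci. Math. Hungar.}, 6:151--160, 1971.

\bibitem{Jakobsen72}
I.~T. Jakobsen.
\newblock On certain homomorphism properties of graphs I.
\newblock {\em Math. Scand.}, 31:379--404, 1972.

\bibitem{Jorgensen}
L.~K. J{\o}rgensen.
\newblock Vertex partitions of $K_{4,4}$-minor free graphs.
\newblock {\em Graphs Combin.}, 17:265--274, 2001.

\bibitem{KW}
D.~J. Kleitman and D.~B. West.
\newblock Spanning trees with many leaves.
\newblock {\em SIAM J. Discrete Math.}, 4:99--106, 1991.

\bibitem{Kostochka1}
A.~V. Kostochka.
\newblock On $K_{s,t}$ minors in $(s+t)$-chromatic graphs.
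\newblock {\em J. Graph Theory}, 65:343--350, 2010.

\bibitem{Kostochka2}
A.~V. Kostochka.
\newblock $K_{s,t}$ minors in $(s+t)$-chromatic graphs, II.
\newblock {\em J. Graph Theory}, 75:377--386, 2014.

\bibitem{KP}
A.~V. Kostochka and N.~Prince.
\newblock Dense graphs have $K_{3,t}$ minors.
\newblock {\em Discrete Math.}, 310:2637--2654, 2010.

\bibitem{KM}
M.~Kriesell and S.~Mohr.
\newblock Kempe chains and rooted minors.
\newblock arXiv:1911.09998, 2019.

\bibitem{KPR}
A.~K\"undgen, M.~J. Pelsmajer, and R.~Ramamurthi.
\newblock Finding minors in graphs with a given path structure.
\newblock {\em J. Graph Theory}, 79:30--47, 2015.

\bibitem{Mader}
W.~Mader.
\newblock Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\newblock {\em Math. Ann.}, 174:265--268, 1967.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas.
\newblock Hadwiger's conjecture for $K_6$-free graphs.
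\newblock {\em Combinatorica}, 13:279--361, 1993.

\bibitem{Rolek}
M.~Rolek.
\newblock The extremal function for $K_9^=$ minors.
\newblock arXiv:1809.05974, 2018.

\bibitem{RS}
M.~Rolek and Z.-X. Song.
\newblock Coloring graphs with forbidden minors.
\newblock {\em J. Combin. Theory Ser. B}, 127:14--31, 2017.

\bibitem{Steiner}
R.~Steiner.
\newblock Disproof of a conjecture by Woodall on the choosability of $K_{s,t}$-minor free graphs.
\newblock {\em Electron. J. Combin.}, 29(3):P3.2, 2022.

\bibitem{Woodall}
D.~R. Woodall.
\newblock List colourings of graphs.
\newblock In {\em Surveys in Combinatorics, 2001}, volume 288 of {\em London Math. Soc. Lecture Note Ser.}, pages 269--301. Cambridge Univ. Press, 2001.

\end{thebibliography}
\end{document}
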